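\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vt}{\overline{v}}
\newcommand{\vb}{\underline{v}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{\textbf{A short proof of H\"older regularity for the \\ fractional porous medium flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions of the porous medium equation with fractional pressure,
$$
u_t=\nabla\cdot(u\nabla(-\Delta)^{-s}u),\qquad 0<s<1 .
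$$
Caffarelli, Soria and V\'azquez proved that bounded weak energy solutions are H\"older continuous when $s\ne1/2$, and the exponent $1/2$ was settled later by Caffarelli and V\'azquez. We give a short, self-contained proof that treats all exponents and all dimensions at once. It rests on an identity for the relative entropy between the solution and a moving barrier. The same identity gives the $L^1$--$L^\infty$ bound in a few lines.
\end{abstract}

\section{Introduction}\label{sec.intro}

The subject of this paper is the continuity of the density $u\ge0$ of a gas that moves with velocity $-\nabla p$, when the pressure $p$ is a Riesz potential of the density. The equation is
\begin{equation}\label{eq}
u_t=\nabla\cdot(u\nabla p),\qquad p=(-\Delta)^{-s}u,\quad 0<s<1,
\end{equation}
with $x\in\ren$, $N\ge1$. Its diffusion is nonlocal and degenerates where $u=0$, and solutions cannot be compared with one another in general. Weak solutions were constructed by Caffarelli and V\'azquez \cite{CV11}; see also \cite{BKM} for $N=1$ and \cite{BIK} for more general pressure laws.

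Caffarelli, Soria and V\'azquez \cite{CSV} proved an $L^1$--$L^\infty$ estimate and, as their main theorem, the H\"older continuity of bounded weak energy solutions for $s\neq1/2$. Their proof uses two De Giorgi iterations, one from above and one from below, and a lemma on intermediate values, part of whose proof is referred to \cite{CChV}. The estimates are then extended to a family of modified equations that appear under renormalization, and the range $s>1/2$ requires a change of coordinates. The case $s=1/2$ needs a sequence of such changes and is the object of a separate paper \cite{CV16}. The extensions to a fractional time derivative \cite{ACV}, to nonlinear pressures \cite{ITV} and, recently, to anisotropic kernels \cite{CGPS} are built on the same scheme.

\medskip

\noindent{\bf Mathematical results.} We reprove the H\"older estimate, Theorem \ref{mainthm} below, for every $s\in(0,1)$ and $N\ge1$. The argument is shortened in three ways.

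a) We measure the relative entropy of $u$ with respect to a barrier that \emph{depends on time}. If the barrier is lowered at a rate set by the solution itself, this entropy starts from zero and cannot increase. The outcome is a weak Harnack inequality that replaces the De Giorgi iteration from above, the lemma on intermediate values, and the iteration of that lemma.

b) One energy inequality serves for upper and lower barriers, uniformly in the ratio between the oscillation and the size of $u$. Hence there are no modified equations, and points where $u$ vanishes need no separate treatment.

c) At each scale we follow the velocity generated by the mass at larger distances. A single estimate compares consecutive scales, whatever the value of $s$.

One short De Giorgi iteration remains, to lift the solution from its lower bound. It needs no Sobolev embedding. The entropy identity is proved in Section \ref{sec.entropy} directly from the weak formulation, so we never appeal to approximate solutions. Section \ref{sec.bound} deduces the $L^1$--$L^\infty$ bound from it, and Sections \ref{sec.holder} to \ref{sec.end} contain the regularity proof. No result of the papers above is used.

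Several ideas are borrowed. The test function $\log(u/\vp)$, for $\vp$ independent of time, the slowly growing tails, and the asymmetric alternative of Corollary \ref{cor.alt} come from \cite{CSV}. Moving frames are used for this equation in \cite{CSV,CV16,ITV}. A barrier whose height is driven by the solution through an ODE is Silvestre's device \cite{S11,S12} for classical and viscosity solutions of drift--diffusion equations. We apply it to energy solutions, with the cross term of the bilinear form, exploited in \cite{CChV}, in the role of the evaluation at a contact point. That this term can replace lemmas on intermediate values in other nonlocal problems is known from \cite{Cozzi,Liao}. The commutator argument of Section \ref{sec.entropy} is of the type of \cite{DL,CET}, and Section \ref{sec.bound} is an integral version of a nonlinear maximum principle, cf. \cite{CVi}.

\medskip

\noindent{\bf Notations.} The order of the diffusion is $\beta=2-2s\in(0,2)$. We write $f_\pm=\max\{\pm f,0\}$, $u(t)=u(\cdot,t)$, $B_r=B_r(0)$, and $|F|$ for the Lebesgue measure of $F$. A constant is \emph{universal} if it depends only on $N$ and $s$. The letters $c,C$ denote positive universal constants unless we say otherwise. Inequalities between measurable functions hold almost everywhere.

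\section{Preliminaries. Velocity field and solutions}\label{sec.prelim}

Let $K(h)=c_{N,s}|h|^{-N-\beta}$ be the kernel of $(-\Delta)^{1-s}$, so that $\int(1-\cos(h\cdot\xi))K(h)\,dh=|\xi|^\beta$, and put
$$
J(h)=h\,K(h)/\beta .
$$
Differentiation in $\xi$ shows that the operator $f\mapsto \mathrm{p.v.}\int f(\cdot+h)J(h)\,dh$ has symbol $i\xi|\xi|^{-2s}$, that is, it equals $\nabla(-\Delta)^{-s}$. Since $J$ is odd, for $u(t)\in L^1\cap H^{1-s}(\ren)$ and any $r>0$ we have
\begin{equation}\label{split}
\begin{gathered}
\nabla p(x,t)=\int_{|h|<r}\big(u(x+h,t)-u(x,t)\big)J(h)\,dh+V_r(x,t),\\
V_r(x,t)=\int_{|h|\ge r}u(x+h,t)J(h)\,dh .
\end{gathered}
\end{equation}
By the Cauchy--Schwarz inequality and $\int_{|h|<r}|h|^2K\,dh<\infty$, the first integral converges absolutely for a.e.\ $x$, and its $L^2$ norm is controlled by $\|u(t)\|_{H^{1-s}}$. The far field $V_r$ is continuous in $x$ and bounded by $Cr^{1-N-\beta}\|u(t)\|_1$. Formula \eqref{split} also gives a meaning to $\nabla p$ when $N=1$ and $s\ge1/2$.

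\medskip

\noindent{\bf Definition.} {\sl A bounded weak energy solution, or simply a solution, in the strip $S=\ren\times(T_1,T_2)$ is a function $u\ge0$ with
$$
u\in L^\infty(S)\cap L^\infty(T_1,T_2;L^1(\ren))\cap L^2(T_1,T_2;H^{1-s}(\ren))
$$
that satisfies \eqref{eq} in the sense of distributions.}

\medskip

The energy solutions of \cite{CSV} are required in addition to satisfy certain formulas of integration by parts. We do not assume these, so our class contains the bounded solutions considered there, and in particular those constructed in \cite{CV11}. Note that $u\nabla p\in L^2(S)$ by \eqref{split}.

\medskip

\noindent$\bullet$ Curves. An \emph{$r$-curve} of $u$ is a Lipschitz function $X:[T_1,T_2]\to\ren$ with
$$
\dot X(t)=-V_r(X(t),t)\quad\mbox{for a.e. }t .
$$
The field $V_r$ is bounded, measurable in $t$ and continuous in $x$. By Carath\'eodory's existence theorem \cite[Chapter 2]{CL}, an $r$-curve passes through every point of $\overline S$. Uniqueness will not be needed.

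\medskip

\noindent$\bullet$ Scaling. Translates of solutions are solutions. So is
\begin{equation}\label{scaling}
\widehat u(x,t)=M^{-1}u(Rx,\tau t),\qquad\mbox{provided that } M\tau=R^\beta .
\end{equation}
If $X$ is an $r$-curve of $u$, then $X(\tau t)/R$ is an $(r/R)$-curve of $\widehat u$.

\section{Bilinear form and relative entropy}\label{sec.entropy}

We use the bilinear form
$$
\cB(f_1,f_2)=\frac12\iint\big(f_1(x)-f_1(y)\big)\big(f_2(x)-f_2(y)\big)K(x-y)\,dxdy .
$$
Its symbol is $|\xi|^\beta$, so $\int\nabla f\cdot\nabla p\,dx=\cB(f,u)$ for Lipschitz $f$ with compact support. Expanding the product gives
\begin{equation}\label{cross}
\cB(f_+,f)=\cB(f_+,f_+)+\iint f_+(x)f_-(y)K(x-y)\,dxdy .
\end{equation}
We also need the familiar bound (cf. \cite[Lemma 6.1]{DPV})
\begin{equation}\label{set}
\int_{\ren\setminus F}K(x-y)\,dy\ge c\,A^{-\beta/N}\qquad\mbox{if } |F|\le A .
\end{equation}
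It holds because at least half of the ball of volume $2A$ centered at $x$ lies outside $F$.

The relative entropy density is $H(a,b)=a\log(a/b)-a+b$, for $a\ge0$, $b>0$. From $\partial_a^2H=1/a$ and $\log(a/b)\le a/b-1$ we get
\begin{equation}\label{H}
\frac{(a-b)^2}{2\max\{a,b\}}\le H(a,b)\le\frac{(a-b)^2}{b}.
\end{equation}

\begin{lem}\label{lem.id}
Let $u$ be a solution in $S$ and let $\vp\ge0$ be bounded and Lipschitz in $S$. Assume that either

{\rm (a)} $\inf\vp>0$ and $w=(u-\vp)_+$, or

{\rm (b)} $\vp$ has bounded support and $w=-(u-\vp)_-$.

\noindent Then $\cE(t)=\int H(\vp+w,\vp)\,dx$ agrees a.e.\ with an absolutely continuous function on $[T_1,T_2]$, and
\begin{equation}\label{id}
\cE'=-\cB(w,u)+\int\frac w\vp\,\big(\nabla\vp\cdot\nabla p-\vp_t\big)\,dx .
\end{equation}
The integrands are taken to be zero where $w=0$.
\end{lem}

\begin{proof}
Formally, we test the equation with $\log(1+w/\vp)$. In this proof constants may depend on $u$ and $\vp$.

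(i) Let $u_\ell=G_\ell*u$, where $G_\ell\ge0$ is a standard mollifier in $x$ supported in $B_\ell$. Then $u_\ell\in H^1(S)$ and $\partial_tu_\ell=\nabla\cdot(u_\ell\nabla p+\cR_\ell)$, with
$$
\cR_\ell(x)=\int G_\ell(h)\,u(x-h)\big(\nabla p(x-h)-\nabla p(x)\big)\,dh .
$$
Plancherel's theorem gives $\|\nabla p(\cdot-h)-\nabla p\|_2^2\le4|h|^{2s}\cB(u,u)$. It also expresses $\ell^{2s}\|\nabla u_\ell\|_2^2$ as a multiple of $\int|\ell\xi|^{2s}|\widehat G_1(\ell\xi)|^2|\xi|^\beta|\widehat u|^2d\xi$. Since $u$ is bounded, and by dominated convergence,
\begin{equation}\label{comm}
\|\cR_\ell\|_{L^2(S)}=O(\ell^{s}),\qquad\|\nabla u_\ell\|_{L^2(S)}=o(\ell^{-s})\qquad\mbox{as }\ell\to0 .
\end{equation}

(ii) Define $w_\ell$ as $w$, with $u_\ell$ in place of $u$. The set $\{w_\ell(t)\ne0\}$ is bounded for a.e.\ $t$, and its measure is at most $C$. In case (a) this is because $u(t)$ is bounded in $L^1$. For $0<\nu<1/2$ put $\vp_\nu=\vp+\nu$ and $\eta=\log(1+w_\ell/\vp_\nu)$. Then
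$$
u_\ell\nabla\eta=\nabla(w_\ell-\nu\eta)-\frac{w_\ell}{\vp_\nu}\nabla\vp .
$$
The chain rule, with $\partial_aH=\log(a/b)$ and $\partial_bH=1-a/b$, and one integration by parts yield
\begin{multline*}
\frac d{dt}\int H(\vp_\nu+w_\ell,\vp_\nu)\,dx=-\cB(w_\ell-\nu\eta,u)\\
+\int\frac{w_\ell}{\vp_\nu}\big(\nabla\vp\cdot\nabla p-\vp_t\big)\,dx-\int\nabla\eta\cdot\cR_\ell\,dx .
\end{multline*}

(iii) We let $\ell\to0$ and then $\nu\to0$, in the sense of distributions in $t$. The last term disappears in the first limit by \eqref{comm}, since $\|\nabla\eta\|_{L^2(S)}\le C_\nu(1+\|\nabla u_\ell\|_{L^2(S)})$.

The map $a\mapsto\nu\log(a+\nu)$ is $1$-Lipschitz on $[0,\infty)$. Hence $f=w_\ell-\nu\eta$ satisfies
$$
|f(x)-f(y)|\le2|u_\ell(x)-u_\ell(y)|+2|\vp(x)-\vp(y)| .
$$
As $f(t)$ vanishes off a set of measure $C$, we get $\cB(f,f)\le C\cB(u,u)+C$, uniformly in $\ell$ and $\nu$. Moreover, $w_\ell\to w$ in $L^1(S)\cap L^2(S)$ and $|\nu\eta|\le C\nu|\log\nu|$. Thus $f\to w$ weakly in $L^2(T_1,T_2;H^{1-s})$, which takes care of the term with $\cB$.

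The two remaining integrals converge as $\ell\to0$ because $w_\ell\to w$ in $L^1\cap L^2$ and $\nabla p\in L^2+L^\infty$. They converge as $\nu\to0$ by dominated convergence, using \eqref{H} and $|w|\le C\vp$. The right-hand side of \eqref{id} is integrable in time, and the lemma follows.
\end{proof}

\section{The $L^1$--$L^\infty$ bound}\label{sec.bound}

The simplest barriers are constant in space. They give the smoothing effect of \cite[Theorem 4.1]{CSV}, where $m=\|u_0\|_1$ by conservation of mass. This section is not used later.

\begin{thm}\label{thm.bound}
If $u$ is a solution in $\ren\times(0,T_2)$ and $\|u(t)\|_1\le m$ for a.e.\ $t$, then
$$
u(x,t)\le C\,m^{\beta/(N+\beta)}\,t^{-N/(N+\beta)} .
$$
\end{thm}

\begin{proof}
Let $k(t)=L\,m^{\beta/(N+\beta)}t^{-N/(N+\beta)}$ and $w=(u-k)_+$. Since $u$ is bounded, $w=0$ for small $t$, and we apply Lemma \ref{lem.id}(a) starting from such a time. The set $\{u(t)>k/2\}$ has measure at most $2m/k$. By \eqref{cross} and \eqref{set},
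$$
\cB(w,u)\ge c\,k\,(k/m)^{\beta/N}\int w\,dx=\frac{c\,L^{1+\beta/N}}t\int w\,dx .
$$
On the other hand, $-k'/k\le1/t$. So $\cE'\le0$ for a large universal $L$, and $w\equiv0$.
\end{proof}

\section{H\"older continuity. Main theorem and two lemmas}\label{sec.holder}

We now state the main result. It contains \cite[Theorem 5.1]{CSV} together with the case $s=1/2$.

\begin{thm}\label{mainthm}
Let $N\ge1$ and $0<s<1$. There is an exponent $\alpha=\alpha(N,s)\in(0,1)$ with the following property. Let $u$ be a bounded weak energy solution in $\ren\times(T_1,T_2)$, with $0\le u\le M$ and $\|u(t)\|_1\le m$ for a.e.\ $t$. Then, after modification on a null set,
$$
|u(x,t)-u(y,t')|\le C(N,s,M,m,\tau)\,\big(|x-y|+|t-t'|\big)^\alpha
$$
for all $\tau>0$, $x,y\in\ren$ and $t,t'\in[T_1+\tau,T_2]$.
\end{thm}

\noindent{\bf Strategy.} We trap the values of $u$ in nested intervals, on shrinking tubes around $r$-curves. At each step we scale the tube to unit size and the top of the interval to $1$. We never subtract a constant from $u$, so the equation stays the same. If $u$ is not too close to the top of the interval on average, the top comes down. Otherwise the bottom goes up.

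\subsection{Normalized solutions}

For $0<\ve\le\beta/2$ we put
$$
\Psi(x)=\max\{1,|x|/2\}^\ve-1,\qquad\kappa=\sup_{|x|\le1}\int\Psi(y)K(x-y)\,dy .
$$
The function $\Psi$ vanishes in $B_2$. By dominated convergence, $\kappa\le C$ and $\kappa\to0$ as $\ve\to0$. We fix $\ve$ only in Section \ref{sec.end}, and no other constant depends on it until then.

A \emph{normalized solution with oscillation $\omega\in(0,1]$} is a solution $u$ in $\ren\times(-1,0)$, together with a $1$-curve $X$, such that
\begin{equation}\label{norm}
\dist\big(u(X(t)+x,t),\,[1-\omega,1]\big)\le\omega\,\Psi(x)\qquad\mbox{in }\ren\times(-1,0).
\end{equation}
The relative distances to the top and to the bottom of the interval are
$$
\vt(x,t)=\frac{1-u(X(t)+x,t)}{\omega},\qquad\vb=1-\vt .
$$
Both lie between $-\Psi$ and $1+\Psi$, and so between $0$ and $1$ in $B_2$.

Seen from the curve, the far field of a normalized solution is bounded:
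\begin{equation}\label{far}
|V_1(X(t)+x,t)-V_1(X(t),t)|\le C\qquad\mbox{for }|x|\le1 .
\end{equation}
Indeed, let $J_1=J\,\mathbf 1_{\{|h|\ge1\}}$. The difference is $\int\big(J_1(y-x)-J_1(y)\big)u(X(t)+y,t)\,dy$. Here $0\le u\le1+\Psi(y)$, and $|J_1(y-x)-J_1(y)|\le C(1+|y|)^{-N-\beta}$ because $J_1$ is bounded and, for $|y|>3$, by the mean value theorem.

\subsection{Reduction of the oscillation}

The first lemma is a weak Harnack inequality for the distance to the top.

\begin{lem}\label{lem.down}
There are universal constants $T\in(0,1]$ and $c_0>0$ such that every normalized solution satisfies
$$
\vt(x,t)\ge\frac{c_0}2\int_{-T}^t\int_{B_1}\vt\,dy\,dt'-\kappa\qquad\mbox{in }B_{1/2}\times(-T,0).
$$
\end{lem}

Near the bottom the equation may degenerate, and we ask for more.

\begin{lem}\label{lem.up}
With $T$ as above, there is a universal $\delta>0$ such that every normalized solution with $\int_{-T}^0\int_{B_1}\vt\,dxdt\le\delta$ satisfies $\vb\ge1/4$ in $B_{1/2}\times(-T/2,0)$.
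\end{lem}

They are proved in Sections \ref{sec.down} and \ref{sec.up}. Together they give the following alternative.

\begin{cor}\label{cor.alt}
There are universal constants $T_*\in(0,1)$, $\mu_0\in(0,1/4]$ and $\ve_0\in(0,\beta/2]$ such that, if $\ve\le\ve_0$, every normalized solution satisfies either $\vt\ge\mu_0$ in $B_{1/2}\times(-T_*,0)$, or $\vb\ge\mu_0$ in $B_{1/2}\times(-T_*,0)$.
\end{cor}

\begin{proof}
Let $T_*=\min\{T/2,\delta/(2|B_1|)\}$. If Lemma \ref{lem.up} does not apply, then $\int_{-T}^t\int_{B_1}\vt\ge\delta/2$ for $t>-T_*$, and Lemma \ref{lem.down} gives $\vt\ge c_0\delta/4-\kappa$. Take $\mu_0=\min\{1/4,c_0\delta/8\}$, and $\ve_0$ so small that $\kappa\le\mu_0$.
\end{proof}

\section{The local energy inequality}\label{sec.energy}

Let $u$ be a normalized solution and $0<T\le1$. Let $g$ be Lipschitz in $\ren\times[-T,0]$ and smooth in $x$, with $D_x^2g$ bounded. Assume that $|g|\le1/2$, that $g(\cdot,-T)=0$, and that each $g(\cdot,t)$ is a nonpositive constant outside $B_1$. We treat two cases together:
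$$
\begin{array}{lll}
\mbox{upper barrier:}\quad & v=\vt,\quad & \vp=1-\omega g;\\[3pt]
\mbox{lower barrier:} & v=\vb, & \vp=1-\omega+\omega g,\quad\mbox{assuming also } g\ge0 .
\end{array}
$$
Put $z=g-v_+$ and $W=z_+$. Then $W$ vanishes outside $B_1$, and in both cases
\begin{equation}\label{order}
W\le g\le\vp\le1\qquad\mbox{on }\{W>0\}.
\end{equation}

\begin{lem}\label{lem.energy}
There is an absolutely continuous function $E$ on $[-T,0]$ such that $E(-T)=0$, $E\ge\frac12\int W^2dx$, and
\begin{equation}\label{energy}
E'+\frac12\cB(W,z)\le\int W\Big(\frac{g_t}\vp+C(q+q^2)+\kappa\Big)dx,
\end{equation}
where $q=\|D^2g(t)\|_\infty+|\nabla g|/\vp$ and $C$ is universal.
\end{lem}

\begin{proof}
(i) \emph{The identity.} Take a cutoff $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ in $B_1$. Replace $\vp$ by $\vp+(1-\chi)\|u\|_\infty$ in the upper case, and by $\chi\vp$ in the lower case. This changes nothing in $B_1$ and, by \eqref{norm}, $u$ does not cross the new barrier outside $B_1$. Apply Lemma \ref{lem.id} to the barrier $\vp(x-X(t),t)$, and translate by $X(t)$. We have $w=\omega W$ in the upper case and $w=-\omega W$ in the lower case. In both, $E=\cE/\omega^2$ satisfies
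\begin{equation}\label{Eprime}
E'=\cB(W,v)+\int\frac W\vp\,(g_t-\nabla g\cdot b)\,dx,
\end{equation}
where $b(x,t)=\nabla p(X(t)+x,t)-V_1(X(t),t)$. By \eqref{H} and \eqref{order}, $\frac12\int W^2\le E\le\int g_+$. In particular $E(-T)=0$.

(ii) \emph{Diffusion.} Since $g$ is constant outside $B_1$, both $|\nabla g|$ and $|(-\Delta)^{1-s}g|$ are at most $C\|D^2g(t)\|_\infty$. Write $v=g-z-v_-$, and note that $v_-\le\Psi$ vanishes in $B_2$. Then
\begin{align*}
\cB(W,v)+\cB(W,z)&=\int W(-\Delta)^{1-s}g\,dx+\iint W(x)v_-(y)K(x-y)\,dxdy\\
&\le\int W\,(Cq+\kappa)\,dx .
\end{align*}

(iii) \emph{Drift.} For $x\in B_1$ let $\Gamma(x)=\int_{|h|<1}|z(x+h)-z(x)|^2K(h)\,dh$. In $B_2$ we have $v=g-z$, and the increments of $u$ are no larger than those of $v$. Thus \eqref{split} with $r=1$, \eqref{far} and the Cauchy--Schwarz inequality give $|b|\le C(\Gamma^{1/2}+q+1)$ on $\{W>0\}$. Therefore
$$
\frac{|\nabla g|}\vp\,|b|\le\frac18\,\Gamma+C(q+q^2)\qquad\mbox{on }\{W>0\}.
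$$
It remains to show that $\int W\Gamma\,dx\le4\cB(W,z)$. For $x,y\in B_2$ with $W(x)>0$ we have
$$
W(x)\,|z(x)-z(y)|\le2\,|W(x)-W(y)| .
$$
If $z(y)\ge0$ this holds because $W(x)\le1/2$. If $z(y)<0$ it holds because $W(y)=0$ and $|z(x)-z(y)|\le2$. Multiply by $|z(x)-z(y)|K(x-y)$ and integrate, recalling that the increments of $W$ and $z$ never have opposite signs. This proves the claim. Inserting (ii) and (iii) in \eqref{Eprime} gives \eqref{energy}.
\end{proof}

\section{The top comes down. Proof of Lemma \ref{lem.down}}\label{sec.down}

Let $v=\vt$. Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$, and let $c_0=\frac14\inf_{|h|\le2}K(h)$. We use the upper barrier given by
$$
g(x,t)=\theta(t)\zeta(x)-\int_{-T}^t\big(C_0\theta(t')+\kappa\big)\,dt',\qquad
\theta(t)=c_0\int_{-T}^t\int_{B_1}v\,dy\,dt' .
$$
The universal constant $C_0$ is chosen below, independently of $T$. We then take a universal $T\le1$ so small that $C_0T\le1/2$, $c_0|B_1|T\le1/2$ and $\kappa T\le1/4$. This ensures $0\le\theta\le1/2$ and $|g|\le1/2$, so Lemma \ref{lem.energy} applies.

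On $\{W>0\}$ we have $1/2\le\vp\le1$. Hence $q+q^2\le C\theta$ and $g_t/\vp\le2\theta'-C_0\theta-\kappa$ there. In $B_1$ we have $z_-\ge v-\theta$, so \eqref{cross} gives
$$
\frac12\cB(W,z)\ge2c_0\int W\,dx\int_{B_1}(v-\theta)\,dy\ge(2\theta'-C\theta)\int W\,dx .
$$
The terms with $\theta'$ and $\kappa$ cancel in \eqref{energy}, and we are left with
$$
E'\le(C_1-C_0)\,\theta\int W\,dx
$$
for a universal $C_1$ that does not depend on $C_0$ or $T$. Choose $C_0=C_1$. Then $E\equiv0$, that is, $v\ge g$ in $B_1\times(-T,0)$. Since $\theta$ is nondecreasing, in $B_{1/2}$ we have $g\ge\theta-C_0T\theta-\kappa\ge\theta/2-\kappa$. \qed

\section{The bottom goes up. Proof of Lemma \ref{lem.up}}\label{sec.up}

Let $v=\vb$. For $j\ge0$ put
$$
\rho_j=\tfrac12(1+2^{-j}),\qquad Q_j=B_{\rho_j}\times(-\rho_jT,0),\qquad\cA_j=|\{v<\rho_j/2\}\cap Q_j| .
$$
The hypothesis gives $\cA_0\le2\delta$, and we must show that $\cA_j\to0$.

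Choose smooth cutoffs $0\le\zeta_j\le1$ that equal $1$ in $Q_{j+1}$, vanish for $|x|\ge\rho_j$ and for $t\le-\rho_jT$, and satisfy $|\partial_t\zeta_j|+|\nabla\zeta_j|^2+|D^2\zeta_j|\le C4^j$. We use the lower barrier given by $g=\frac12\rho_j\zeta_j^2$. By \eqref{order}, on $\{W>0\}$ we have
$$
W\,\frac{|g_t|}\vp\le|g_t|\le C4^j,\qquad Wq^2\le2\|D^2g\|_\infty^2+2\,\frac{|\nabla g|^2}g\le C16^j .
$$
The set $\{W>0\}$ has measure at most $\cA_j$ in space-time. Integrating \eqref{energy} and using \eqref{cross}, we obtain
\begin{equation}\label{dg}
\esssup_{-T<t<0}\int W^2dx+\int_{-T}^0\cB(W,W)\,dt\le C\,16^j\cA_j .
\end{equation}

We may assume that $\cA_j>0$. Let $d=2^{-j-4}$, so that $W>2d$ on $\{v<\rho_{j+1}/2\}\cap Q_{j+1}$. The first term in \eqref{dg} gives $|\{W(t)>d\}|\le C\,64^j\cA_j$ for a.e.\ $t$. In $\cB(W,W)$ keep only the pairs with $W(x)>2d$ and $W(y)\le d$, and apply \eqref{set}:
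$$
\cB(W,W)\ge c\,d^2\,(64^j\cA_j)^{-\beta/N}\,|\{W(t)>2d\}| .
$$
Integration in time and the second term in \eqref{dg} now give
$$
\cA_{j+1}\le C\,(64^j\cA_j)^{1+\beta/N}.
$$
If $\delta$ is small enough, induction shows that $\cA_j\le2\delta\cdot64^{-j(1+N/\beta)}$, which tends to zero. \qed

\section{End of the proof of Theorem \ref{mainthm}}\label{sec.end}

\noindent{\bf (i) Consecutive curves stay close.} Let $(u,X)$ be a normalized solution, let $0<\lambda<1$, and let $Y$ be a $\lambda$-curve of $u$ with $Y(0)=X(0)$. As long as $|Y-X|\le1$ we have $0\le u\le1$ in $B_1(Y(t))$, and \eqref{far} gives
$$
|\dot Y-\dot X|\le|V_\lambda(Y,t)-V_1(Y,t)|+|V_1(Y,t)-V_1(X,t)|\le C\int_\lambda^1\rho^{-\beta}d\rho+C .
$$
For every $\beta\in(0,2)$, the integral $\int_\lambda^1(\lambda/\rho)^\beta d\rho$ tends to zero with $\lambda$, by dominated convergence. We can therefore fix a universal $\lambda\le1/16$ such that $2\lambda^\beta\le T_*$ and
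\begin{equation}\label{close}
|Y(t)-X(t)|\le1/4\qquad\mbox{for }-2\lambda^\beta\le t\le0 .
\end{equation}
Finally, we fix $\ve\le\ve_0$ so small that $\mu:=1-(8\lambda)^\ve\le\mu_0$.

\medskip

\noindent{\bf (ii) The iteration.} Let $u$ be a solution in $\ren\times(-1,0)$ with $0\le u\le1$. Put $r_k=\lambda^k$ and $\omega_k=(1-\mu)^k$, and let $X_k$ be an $r_k$-curve with $X_k(0)=0$. We claim that there are intervals $I_k=[M_k-\omega_k,M_k]\subset[0,1]$ such that $\tau_k:=r_k^\beta/M_k\le1$ and
\begin{equation}\label{ind}
\dist\big(u(X_k(t)+r_kx,t),\,I_k\big)\le\omega_k\Psi(x)\qquad\mbox{for }x\in\ren,\ -\tau_k<t<0 .
\end{equation}
For $k=0$ take $I_0=[0,1]$. Assume the claim for $k$. By \eqref{scaling}, the function $u(r_kx,\tau_kt)/M_k$, with the curve $X_k(\tau_kt)/r_k$, is a normalized solution with oscillation $\omega_k/M_k$. Corollary \ref{cor.alt} provides an interval $I_{k+1}\subset I_k$ of length $\omega_{k+1}$ such that
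$$
u(X_k(t)+r_kx,t)\in I_{k+1}\qquad\mbox{for }|x|<1/2,\ -T_*\tau_k<t<0 .
$$
We have $M_{k+1}\ge M_k-\mu\omega_k\ge M_k/2$, and hence $\tau_{k+1}\le2\lambda^\beta\tau_k\le T_*\tau_k$. For $-\tau_{k+1}<t<0$, estimate \eqref{close} shows that $X_{k+1}=X_k+r_kZ$ with $|Z|\le1/4$.

Consider the value of $u$ at the point $X_{k+1}+r_kx=X_k+r_k(x+Z)$. If $|x|<1/4$, it belongs to $I_{k+1}$. If $|x|\ge1/4$, its distance to $I_{k+1}$ is at most $\omega_k(\mu+\Psi(x+Z))$, and
$$
1+\Psi(x+Z)\le(4|x|)^\ve=(1-\mu)\Big(\frac{|x|}{2\lambda}\Big)^\ve\le(1-\mu)\big(1+\Psi(x/\lambda)\big).
$$
In both cases the distance is at most $\omega_{k+1}\Psi(x/\lambda)$. This is \eqref{ind} for $k+1$.

\medskip

\noindent{\bf (iii) Back to straight cylinders.} Define $\alpha\in(0,1)$ by $\lambda^{2\alpha}=1-\mu$, and suppose that $\|u(t)\|_1\le m$. Then
$$
|\dot X_k|\le C\int_{r_k}^1\rho^{-\beta}d\rho+Cm\le C(1+m)/r_k .
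$$
So there is $c_m\in(0,1]$, depending only on $N,s,m$, such that $|X_k(t)|\le r_k$ for $-c_mr_k^2<t<0$. Also $\tau_k\ge r_k^\beta\ge r_k^2$. Since $\Psi=0$ in $B_2$, \eqref{ind} shows that the essential oscillation of $u$ in $B_{r_k}\times(-c_mr_k^2,0)$ is at most $\omega_k=r_k^{2\alpha}$.

Now let $u$ be as in the theorem, and let $x_0\in\ren$ and $T_1+\tau\le t_0\le T_2$. We apply the above to $M^{-1}u(x_0+(M\tau)^{1/\beta}x,\,t_0+\tau t)$. It follows that the essential oscillation of $u$ in $B_r(x_0)\times(t_0-r^2,t_0)$ is at most $Cr^{2\alpha}$ for all $r^2\le\tau$, with $C=C(N,s,M,m,\tau)$. As $(x_0,t_0)$ and $\tau$ are arbitrary, $u$ has a continuous representative that satisfies the stated estimate. \qed

\medskip

\noindent{\bf Remark.} The size of the mass enters only in step (iii). All the curves $X_k$ end at the same point, so \eqref{ind} at $t=0$ shows that the H\"older constant of $u(t)$ in the space variable does not depend on $m$.

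\begin{thebibliography}{99}

\bibitem{ACV} M. Allen, L. Caffarelli, A. Vasseur, {\sl Porous medium flow with both a fractional potential pressure and fractional time derivative}, Chinese Ann. Math. Ser. B 38 (2017), 45--82.

\bibitem{BIK} P. Biler, C. Imbert, G. Karch, {\sl The nonlocal porous medium equation: Barenblatt profiles and other weak solutions}, Arch. Ration. Mech. Anal. 215 (2015), 497--529.

\bibitem{BKM} P. Biler, G. Karch, R. Monneau, {\sl Nonlinear diffusion of dislocation density and self-similar solutions}, Comm. Math. Phys. 294 (2010), 145--168.

\bibitem{CChV} L. Caffarelli, C. H. Chan, A. Vasseur, {\sl Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011), 849--869.

\bibitem{CSV} L. Caffarelli, F. Soria, J. L. V\'azquez, {\sl Regularity of solutions of the fractional porous medium flow}, J. Eur. Math. Soc. 15 (2013), 1701--1746. Numbering refers to arXiv:1201.6048.

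\bibitem{CV11} L. Caffarelli, J. L. V\'azquez, {\sl Nonlinear porous medium flow with fractional potential pressure}, Arch. Ration. Mech. Anal. 202 (2011), 537--565.

\bibitem{CV16} L. Caffarelli, J. L. V\'azquez, {\sl Regularity of solutions of the fractional porous medium flow with exponent $1/2$}, St. Petersburg Math. J. 27 (2016), 437--460.

\bibitem{CGPS} J. A. Carrillo, R. Guimar\~aes, D. Padilla-Garza, R. Shu, {\sl A variational approach to an anisotropic nonlocal porous medium equation with drift}, arXiv:2611.24677 (2026).

\bibitem{CL} E. A. Coddington, N. Levinson, {\sl Theory of Ordinary Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem{CET} P. Constantin, W. E, E. S. Titi, {\sl Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{CVi} P. Constantin, V. Vicol, {\sl Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. 22 (2012), 1289--1321.

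\bibitem{Cozzi} M. Cozzi, {\sl Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. 272 (2017), 4762--4837.

\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, {\sl Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, {\sl Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{ITV} C. Imbert, R. Tarhini, F. Vigneron, {\sl Regularity of solutions of a fractional porous medium equation}, Interfaces Free Bound. 22 (2020), 401--442.

\bibitem{Liao} N. Liao, {\sl H\"older regularity for parabolic fractional $p$-Laplacian}, Calc. Var. Partial Differential Equations 63 (2024), Paper No. 22.

\bibitem{S11} L. Silvestre, {\sl On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. 226 (2011), 2020--2039.

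\bibitem{S12} L. Silvestre, {\sl H\"older estimates for advection fractional-diffusion equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 843--855.

\end{thebibliography}

\medskip

\noindent 2020 {\bf Mathematics Subject Classification.} 35B65, 35K65, 35R11, 76S05.

\noindent{\bf Keywords.} Fractional pressure, porous medium equation, relative entropy, barrier, H\"older continuity.

\end{document}
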